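\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\E}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\br}{\mathbb R}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Saddlepoint expansions for $d\gg n$]{Saddlepoint expansions for log-concave densities beyond the concentration threshold}
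\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the saddlepoint approximation (SPA) to the density of the average of $n$ i.i.d.\ log-concave random vectors in $\br^d$. A recent theorem of Katsevich bounds its relative error near the mean by $O(d^2/n)$, up to exponentially small terms, when $d^2/n$ is small. We prove that the classical saddlepoint series, placed in the exponent, remains valid up to $d\asymp n^2/\log^6n$. The approximation of order $L$ has logarithmic error $O(d^{(L+1)/2}/n^L)$, uniformly on the interior of the support and with no smoothness or Fourier assumption. With $O(\log n)$ terms, the relative error is below any prescribed power of $n$ in this whole range. After renormalization, the error in total variation is smaller by a further factor $n^{-1/2}$.

The pointwise rate is optimal for every $L$, and so is the exponent $2$ in the range: for $d\ge Cn^2$, no truncation of the series is accurate over the log-concave class.
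\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The saddlepoint approximation (SPA) of Daniels \cite{daniels} expresses the density $\rho_n(a)$ of an average of $n$ i.i.d.\ vectors in $\br^d$ through the cumulant generating function of one summand. Let $I(a)$ be the ratio of $\rho_n(a)$ to its SPA. For fixed $d$, the classical theory \cite{BR,jensen} provides an asymptotic series
\be\label{series intro}
\log I(a)\sim b_1(a)n^{-1}+b_2(a)n^{-2}+\cdots,
\ee
with coefficients that are polynomials in the standardized tilted cumulants. This paper asks how large $d$ may be before \eqref{series intro} stops being useful.

Tang and Reid \cite{TR} obtained the generic bound $|I(a)-1|\les d^4/n$. Alexander Katsevich \cite[Theorem 3.1]{K} improved this to $d^2/n$, plus exponentially small terms, for $d^2/n$ small. One of his principal examples is the class of log-concave (LC) densities, for which the bound holds when the saddlepoint lies in a fixed ball \cite[Proposition 7.1]{K}.

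More is known for Laplace integrals with a real exponent. Anya Katsevich \cite{AK} proved additive expansions for $d^2\ll n$. Katsevich and Katsevich \cite{KK} expanded the logarithm of the integral, with remainder $O(d^{L+1}/n^L)$. This lets $d$ approach the \emph{concentration threshold} $d\asymp n$. Arguments based on localization near the critical point cannot pass that threshold. The integral lives at distance $(d/n)^{1/2}$ from this point, and for $d\gg n$ the Taylor series of the exponent may diverge there.

We show that for LC summands the series \eqref{series intro} nevertheless holds far beyond $d\asymp n$. The \emph{first main result}, Theorem~\ref{thm:main} together with Corollary~\ref{cor:main}, gives for each $L\ge1$
\be\label{main intro}
\sup_a\Big|\log I(a)-\sum_{k=1}^{L-1}\frac{b_k(a)}{n^k}\Big|\le C_L\frac{d^{(L+1)/2}}{n^L},\qquad d\le c_L\frac{n^2}{\log^6n}.
\ee
The supremum is over the interior of the support, and the constants depend on $L$ only. Thus the expansion parameter is $\sqrt d/n$. The successive approximations are accurate for $d\ll n$, $d\ll n^{4/3}$, $d\ll n^{3/2}$, and so on. With $L\asymp\log n$, the relative error tends to zero up to $d\asymp n^2/\log^6n$. For LC densities, the condition $d\ll n^{1/2}$ of \cite{K} is therefore replaced by $d\le n^{2-o(1)}$.

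The \emph{second main result}, Theorem~\ref{thm:renorm}, concerns the approximations normalized to have integral one. Their error in total variation is $O(d^{(L+1)/2}/n^{L+1/2})$ for all $d$ and $n$. In particular, the renormalized ordinary SPA is accurate for $d\ll n^{3/2}$. In fixed dimension the gain from renormalization is classical \cite{durbin}. A related constant correction, with pointwise error $O(d^{5/2}/n^{3/2})$ near the mean, is given in \cite[Theorem 4.1]{K}.

The \emph{third main result}, Theorem~\ref{thm:sharp}, supplies lower bounds. The rate in \eqref{main intro} is attained for every $L$, and all truncations of the series fail once $d\ge Cn^2$. We do not know whether the factor $\log^6n$ between the two ranges can be removed. The restriction to LC densities cannot simply be dropped: on the larger class treated in \cite{K}, the rate $d^2/n$ is attained; see \eqref{general lower}.

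Theorem~\ref{thm:main} is stated in terms of a Poincar\'e constant. The form \eqref{main intro} follows from the recent proofs of the Kannan--Lov\'asz--Simonovits (KLS) conjecture by Bizeul, Klartag and Lehec \cite{BKL} and by Song and Zhang \cite{SZ}. The earlier bound of Klartag \cite{klartag} gives the same result up to logarithmic factors.

Our proof does not use Fourier inversion. We add Gaussian noise of variance $s$ to the sum and follow the density at the mean as $s$ varies. Its derivatives satisfy linear recursions, which we solve in Hilbert--Schmidt norm. This is the pattern of the Dyson--Schwinger method for random matrices \cite{guionnet}. The recursions come from a cumulant formula of the type introduced by Barbour \cite{barbour}, and we estimate its terms with Appell polynomials, as in \cite{SZ}.

The main difficulty is the a priori bound that closes the recursions. We show that conditioning on the sum hardly changes the law of a block of polylogarithmically many summands. For this we compare blocks of increasing size, an idea used by Lacker \cite{lacker} for mean field measures. We combine it with the Stein kernel of Courtade, Fathi and Pananjady \cite{CFP} and a continuity argument in $s$.

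Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:main} proves the expansion. Section~\ref{sec:cors} derives \eqref{main intro} and treats renormalization. Section~\ref{sec:sharp} contains the lower bounds. Auxiliary statements are proved in Appendix~\ref{app}.

\section{Notation and setting}\label{sec:setting}

For vectors and tensors, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean (Hilbert--Schmidt) norm and inner product. For a random tensor, $\|\Xi\|_q=(\E|\Xi|^q)^{1/q}$. The letter $G$ always denotes a standard Gaussian vector in $\br^d$, independent of everything else. The letters $c,C$ and the sign $\les$ refer to absolute positive constants, unless a subscript shows a dependence.

For a symmetric tensor $F$, let $\tr F$ be its contraction over two indices. For symmetric $F$ and $B$, let $F\bullet B$ be obtained by contracting one index of $F$ with one index of $B$. A tensor $F$ of order at least two becomes a matrix if one or two of its indices label the rows and the others label the columns. Let $[F]$ be the largest operator norm of these matrices. Then $[F]\le|F|$, with equality in order two, and the symmetrization $\Sym$ increases neither norm. We check in Appendix~\ref{app:tensor} that
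\be\label{tensor}
|\tr F|\le\sqrt d\,[F],\qquad |F\bullet B|\le|F|\,[B],\qquad [F\bullet B]\le[F]\,[B].
\ee

Let $X,X_1,X_2,\dots$ be i.i.d.\ vectors in $\br^d$. We need only one hypothesis.

\begin{assumption}\label{ass}
The vector $X$ has a log-concave density on $\br^d$.
\end{assumption}

Put $\varphi(\tau)=\log\E e^{\langle\tau,X\rangle}$, and let $U_d$ be the interior of the support of $X$. The set $\{\varphi<\infty\}$ is open, because integrable LC functions decay exponentially. Hence $\nabla\varphi$ maps it diffeomorphically onto $U_d$ \cite[Chapter 9]{BN}. For $a\in U_d$, define
\[
\tau=(\nabla\varphi)^{-1}(a),\qquad H=\nabla^2\varphi(\tau),\qquad \varphi^*(a)=\langle\tau,a\rangle-\varphi(\tau).
\]
As in \cite{K}, we write the density of $n^{-1}(X_1+\dots+X_n)$, which is continuous on $U_d$, as
\be\label{rho}
\rho_n(a)=\Big(\frac n{2\pi}\Big)^{d/2}\frac{e^{-n\varphi^*(a)}}{\sqrt{\det H}}\,I(a).
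\ee

Let $X^\tau$ have the law of $X$ tilted by $e^{\langle\tau,x\rangle-\varphi(\tau)}$, and set $Y=H^{-1/2}(X^\tau-a)$. This vector is LC and isotropic: $\E Y=0$ and $\E YY^\top=I_d$. Let $Y_i$ be independent copies of $Y$, let $S_k=Y_1+\dots+Y_k$, and let $p_n$ be the density of $S_n$. A change of variables in \eqref{rho} gives
\be\label{I p}
I(a)=(2\pi n)^{d/2}p_n(0).
\ee

Denote the cumulant tensors of $Y$ by $\kappa_j$. The coefficients $b_k=b_k(a)$ are defined by the identity of formal power series
\be\label{bk def}
\sum_{k\ge1}b_kn^{-k}=\log\E\exp\Big\{\sum_{j\ge3}\frac{n^{1-j/2}}{j!}\big\langle\kappa_j,(iG)^{\otimes j}\big\rangle\Big\}.
\ee
For example, $b_1=\frac18\tr\tr\kappa_4-\frac18|\tr\kappa_3|^2-\frac1{12}|\kappa_3|^2$. For a fixed $Y$ and $n\to\infty$, the Edgeworth expansion for bounded densities \cite[Theorem 19.2]{BR} says that \eqref{series intro} holds with these coefficients.

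The \emph{SPA of order $L$}, denoted by $\rho_n^{(L)}$, is obtained by substituting $\exp\{\sum_{k<L}b_kn^{-k}\}$ for $I(a)$ in \eqref{rho}. The ordinary SPA is $\rho_n^{(1)}$. The quantity to be bounded is
\be\label{RL}
R_L(a):=\log\frac{\rho_n(a)}{\rho_n^{(L)}(a)}=\log I(a)-\sum_{k=1}^{L-1}\frac{b_k(a)}{n^k}.
\ee

We use the following known facts. Marginals and convolutions of LC functions are LC (Pr\'ekopa's theorem). Borell's lemma gives $\|Y\|_q\les q\sqrt d$ for $q\ge1$. By \cite[Theorem 5.14]{LV}, any isotropic LC density $f$ on $\br^d$ satisfies
\be\label{LV}
|\log f(0)|\les d\log(2d),\qquad |\log f(x)-\log f(0)|\les d|x|\quad\text{for }|x|\le c.
\ee
Finally, $K$ denotes any constant for which the Poincar\'e inequality
\be\label{poincare}
\Var f(Y)\le K\,\E|\nabla f(Y)|^2
\ee
holds. Isotropy forces $K\ge1$. For every isotropic LC vector one may take $K\les\log(2d)$ by \cite{klartag}, and $K\les1$ by the KLS theorem \cite[Theorem 1.1]{BKL}, \cite{SZ}.

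\section{Main SPA result and its proof}\label{sec:main}

\begin{theorem}\label{thm:main}
There are absolute constants $C_*,C_0$ with the following property. Let Assumption~\ref{ass} hold, let $a\in U_d$, and let $K$ satisfy \eqref{poincare}. Then
\be\label{bk bnd}
|b_k(a)|\le\sqrt d\,\big(C_*Kk\sqrt d\big)^k,\qquad k\ge1.
\ee
If an integer $N\ge\max(1,\log n)$ satisfies
\be\label{cond}
n\ge C_0K^{5/2}N^3\big(\sqrt d+N\big),
\ee
then
\be\label{main bnd}
|R_L(a)|\le2\sqrt d\,\Big(\frac{C_*KL\sqrt d}{n}\Big)^L+e^{-N},\qquad 1\le L\le N.
\ee
\end{theorem}

The constant $C_0$ is chosen last. By \eqref{cond} we may thus assume that $N$ exceeds any given absolute constant, and that $\max(10K,\sqrt d)\le n\le e^N$.

We may also assume that the density of $Y$ is $e^{-V}$, with $V$ smooth and convex and $\nabla^2V$ bounded. Indeed, $\sqrt{1-\eta}\,Y+\sqrt\eta\,G$ has these properties, is isotropic, and satisfies \eqref{poincare} with the same $K$. As $\eta\to0$, its cumulants converge to those of $Y$. The quantity \eqref{I p} converges too, since $p_n$ is bounded and continuous at $0$.

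\subsection{Three lemmas}

The proofs of the following lemmas are in Appendix~\ref{app}. In the first two, $f:\br^d\to\br$ is any smooth function that is bounded together with each of its derivatives.

\begin{lemma}\label{lem:stein}
There is a matrix-valued function $A$ such that
\be\label{stein}
\E[Yf(Y)]=\E[A(Y)\nabla f(Y)].
\ee
The matrices $\Delta_k=k^{-1}\sum_{i=1}^kA(Y_i)-I_d$ satisfy, for $|\theta|=1$ and $p\ge2$,
\be\label{Delta}
\|\Delta_k^\top\theta\|_2\le Kk^{-1/2},\qquad \big(\E\|\Delta_k\|_\op^p\big)^{1/p}\le d^{1/p}Kp^{3/2}k^{-1/2}.
\ee
\end{lemma}

Put $B_r=\kappa_{r+2}/(r+1)!$, so that $B_0=I_d$. We write $B_rT$ for the contraction of $B_r$ with all the indices of a tensor $T$ of lower order.

\begin{lemma}\label{lem:cum}
One has $[B_r]\le K^{r/2}$ for $r\ge1$. For every integer $q\ge0$,
\be\label{barbour}
\Big|\E[Yf(Y)]-\sum_{r=0}^qB_r\,\E\nabla^{r+1}f(Y)\Big|\le K^{(q+2)/2}\|\nabla^{q+2}f(Y)\|_2.
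\ee
\end{lemma}

\begin{lemma}\label{lem:RH}
Let $S$ have an LC density, and let $u>0$ be an LC function with $\E u(S)=1$. If $\Var\sqrt{u(S)}\le10^{-5}$, then $\E u(S)^3\le2$.
\end{lemma}

\subsection{Conditioning on the sum}\label{ssec:block}

For $s>0$, let $g_s$ be the density of $\sqrt s\,G$, and set
\[
Z(s)=\E g_s(S_n),\qquad u_k(x)=Z(s)^{-1}\,\E g_s(x+S_{n-k}),\quad 0\le k\le n.
\]
The functions $u_k$ are positive, smooth and LC, with bounded derivatives. Define a probability measure by $\mathrm dQ=u_n(S_n)\dd\BP$. It describes the summands conditioned on $S_n+\sqrt s\,G=0$. Under $Q$ the $Y_i$ are exchangeable. On $\CF_k=\sigma(Y_1,\dots,Y_k)$ the density of $Q$ is $u_k(S_k)$, and this sequence is a $\BP$-martingale. We write $\|\cdot\|_{q,Q}$ for the norm of $L^q(Q)$.

Differentiation under the expectation gives
\be\label{Theta}
\frac{\nabla^ju_k(S_k)}{u_k(S_k)}=\E_Q[\Theta_j\mid\CF_k],\qquad
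\Theta_j:=\frac{\nabla^jg_s(S_n)}{g_s(S_n)}=\E_G\Big(-\frac{S_n}s+\frac{iG}{\sqrt s}\Big)^{\otimes j}.
\ee
Set
\[
s_0=e^{-10N},\qquad \ell=\lceil C_1K^2N^3\rceil,
\]
where $C_1$ is a large absolute constant. By \eqref{cond}, $(21N+1)\ell\le n/2$.

\begin{proposition}\label{prop:block}
For all $s\ge s_0$, one has $\E u_\ell(S_\ell)^3\le2$ and
\be\label{crude}
\|\Theta_j\|_{4,Q}\le e^{13Nj},\qquad 0\le j\le27N.
\ee
\end{proposition}

\begin{proof}
By dominated convergence, $\E u_\ell(S_\ell)^3$ is continuous in $s$ and tends to $1$ as $s\to\infty$. So it suffices to fix $s\ge s_0$, to assume that $\E u_\ell(S_\ell)^3\le3$, and to deduce both assertions.

Under this assumption, exchangeability and the Cauchy--Schwarz inequality give
\be\label{transfer}
\|\Xi\|_{q,Q}\le2\|\Xi\|_{2q},\qquad q\ge1,
\ee
whenever $\Xi$ depends on at most $\ell$ of the summands. In particular, $\|S_n\|_{q,Q}\le2n\|Y\|_{2q}\les qe^{2N}$. By \eqref{Theta}, for $j\ge1$,
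\[
\|\Theta_j\|_{4,Q}\le\big(s^{-1}\|S_n\|_{4j,Q}+s^{-1/2}\|G\|_{4j}\big)^j\le(Cje^{12N})^j.
\]
This proves \eqref{crude}.

Now consider the $Q$-martingale $\xi_k=\nabla\log u_k(S_k)=-s^{-1}\E_Q[S_n\mid\CF_k]$. By \eqref{crude}, $\|\xi_k\|_{4,Q}\le e^{13N}$ for all $k$. Let $k+\ell\le n/2$ and $k<i\le k+\ell$. Exchangeability gives
\[
-s\xi_k=S_k+(n-k)\,\E_Q[Y_i\mid\CF_k].
\]
Applying \eqref{stein} in the variable $Y_i$, we also have
\[
\E_Q[Y_i\mid\CF_k]=\frac{\E[Y_i\,u_{k+\ell}(S_{k+\ell})\mid\CF_k]}{u_k(S_k)}=\E_Q[A(Y_i)\xi_{k+\ell}\mid\CF_k].
\]
Average over $i$, and let $\Delta$ be the copy of $\Delta_\ell$ formed from $Y_{k+1},\dots,Y_{k+\ell}$. The result is
\be\label{xi rec}
(n-k+s)\,\xi_k=-S_k-(n-k)\,\E_Q[\Delta\,\xi_{k+\ell}\mid\CF_k].
\ee

Take $p=120N$ in \eqref{Delta}. Then $d^{1/p}\le2$, and for large $C_1$ we get $\E(2\|\Delta\|_\op)^p\le e^{-p}$. Let $\Xi=\|\Delta\|_\op1_{\{\|\Delta\|_\op>1/2\}}$. It follows that $\E\Xi^8\le e^{-p}$, so $\|\Xi\|_{4,Q}\le2e^{-15N}$ by \eqref{transfer}. Therefore
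\[
\|\Delta\,\xi_{k+\ell}\|_{2,Q}\le\tfrac12\|\xi_{k+\ell}\|_{2,Q}+2e^{-2N}\le\tfrac12\|\xi_{k+\ell}\|_{2,Q}+n^{-1}.
\]
Also $\|S_{j\ell}\|_{2,Q}\le2j\|S_\ell\|_4\les j\sqrt{\ell d}$, since $S_\ell/\sqrt\ell$ is isotropic and LC. By \eqref{xi rec}, the numbers $x_j=\|\xi_{j\ell}\|_{2,Q}$ thus satisfy
\[
x_j\le Cj\frac{\sqrt{\ell d}}n+\frac12x_{j+1},\qquad 1\le j\le21N.
\]
Since $2^{-21N}x_{21N+1}\le2^{-21N}e^{13N}\le1/n$, iteration yields $x_1\les\sqrt{\ell d}/n$.

By tensorization, $S_\ell$ satisfies the Poincar\'e inequality with constant $\ell K$. Hence
\[
\Var\sqrt{u_\ell(S_\ell)}\le\frac{\ell K}4x_1^2\les\frac{K\ell^2d}{n^2}\les\frac{C_1^2}{C_0^2}.
\]
For large $C_0$, Lemma~\ref{lem:RH} gives $\E u_\ell(S_\ell)^3\le2$.
\end{proof}

\subsection{Derivative bounds}

The bound \eqref{crude} uses only the smoothness of the added noise. The summands give much more. Put $\sigma=1/(10K)$.

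\begin{proposition}\label{prop:deriv}
For $s\ge s_0$ and $0\le j\le27N$, one has $\|\nabla^ju_1(Y)\|_2\le2\sigma^j$.
\end{proposition}

\begin{proof}
Let $D_{j,k}=\|\nabla^ju_k(S_k)\|_2$ and $D_k=\max_{0\le j\le27N}\sigma^{-j}D_{j,k}$. For $k\le\ell$, Proposition~\ref{prop:block} and Jensen's inequality give $\E u_k(S_k)^3\le2$. By \eqref{Theta},
\[
D_{j,k}^2=\E_Q\big[u_k(S_k)\,|\E_Q[\Theta_j\mid\CF_k]|^2\big]\le\sqrt2\,\|\Theta_j\|_{4,Q}^2.
\]
Since $\sigma^{-1}\le e^N$, this and \eqref{crude} show that
\be\label{Dk crude}
D_{0,k}\le2,\qquad D_k\le2e^{378N^2},\qquad k\le\ell.
\ee

Let $\ell_0=\lceil1600K^2\rceil$. By \eqref{stein},
\[
\E\nabla f(S_{\ell_0})=\ell_0^{-1}\E[S_{\ell_0}f(S_{\ell_0})]-\E[\Delta_{\ell_0}\nabla f(S_{\ell_0})].
\]
Pair this with a unit vector and use the first bound in \eqref{Delta}:
\[
|\E\nabla f(S_{\ell_0})|\le\ell_0^{-1/2}\big(\|f(S_{\ell_0})\|_2+K\|\nabla f(S_{\ell_0})\|_2\big).
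\]
We apply the last inequality to each entry of $\nabla^ju_{k+\ell_0}(x+\cdot)$, noting that $u_k(x)=\E u_{k+\ell_0}(x+S_{\ell_0})$. Then we take the Euclidean norm over the entries and the $L^2$ norm over $x=S_k$. This gives
\[
D_{j+1,k}\le\frac\sigma4D_{j,k+\ell_0}+\frac1{40}D_{j+1,k+\ell_0}.
\]
Hence $D_k\le\max(2,\frac12D_{k+\ell_0})$ whenever $k+\ell_0\le\ell$. For large $C_1$ we can iterate this $600N^2$ times, starting from $k=1$. Since $2^{600}>e^{378}$, \eqref{Dk crude} gives $D_1\le2$.
\end{proof}

\subsection{The recursion}\label{ssec:rec}

Fix $s\ge s_0$, and write $w=n+s$ and $\alpha=n/w\le1$. For a symmetric tensor $F$ of order $j\ge0$, let
\[
\CM(F)=\langle F,\nabla^ju_0(0)\rangle.
\]
Since $u_0(0)=1$, we have $\CM(F)=F$ for scalars. The heat equation for $g_s$ gives
\be\label{heat}
(\log Z)'(s)=\tfrac12\CM(I_d).
\ee
To compute $\CM(I_d)$, we use two operations on symmetric tensors of order $j\ge1$:
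\[
\mathsf TF=-(j-1)\tr F,\qquad \mathsf B_rF=-\Sym(F\bullet B_r),\quad r\ge1.
\]
The first lowers the order by $2$, and is omitted when $j=1$. The second raises it by $r$.

From $s\nabla g_s(x)=-xg_s(x)$ we obtain
\[
xu_0(x)+s\nabla u_0(x)+n\,\E[Yu_1(x+Y)]=0.
\]
Apply $\nabla^{j-1}$ at $x=0$ and pair with $F$. The first two terms give $-\CM(\mathsf TF)+s\CM(F)$. In the third, we use \eqref{barbour} for each entry of $\nabla^{j-1}u_1$, together with $\E\nabla^lu_1(Y)=\nabla^lu_0(0)$ and Proposition~\ref{prop:deriv}. After division by $w$ this yields, for $q\ge0$ and $j+q+1\le27N$,
\be\label{rec}
\Big|\CM(F)-\frac1w\CM(\mathsf TF)-\alpha\sum_{r=1}^q\CM(\mathsf B_rF)\Big|\le2K^{(q+2)/2}\sigma^{j+q+1}|F|.
\ee

We iterate \eqref{rec} starting from $F=I_d$. A \emph{word} $\omega$ is a finite sequence of letters $\mathsf T,\mathsf B_1,\mathsf B_2,\dots$ applied in turn to $I_d$, such that each $\mathsf T$ acts on a tensor of order at least $2$ and each $\mathsf B_r$ on one of order at least $1$. Let $F_\omega$ be the resulting tensor. Let $m(\omega)$ count the letters $\mathsf T$, let $\nu(\omega)$ count the other letters, and let $h(\omega)$ be $2$ plus the sum of their subscripts. The order of $F_\omega$ is $h-2m$.

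Denote by $\Omega_m$ the set of words with $m(\omega)=m$ for which $F_\omega$ is a scalar. Then $\Omega_1=\{\mathsf T\}$ and $F_{\mathsf T}=-d$. For each $m\ge1$,
\be\label{count}
\#\{\omega:h(\omega)\le2m\}\le27^m.
\ee
Indeed, encode $\mathsf T$ by $0$, and $\mathsf B_r$ by $1$ followed by $r-1$ copies of $2$. These words then become distinct ternary strings of length less than $3m$.

Every nonempty word other than $\mathsf T$ begins with $\mathsf B_rI_d=-B_r$ for some $r$. We apply \eqref{tensor} along the word, using the norm $[\,\cdot\,]$ until the first letter $\mathsf T$ and the norm $|\cdot|$ afterwards. With Lemma~\ref{lem:cum}, this gives
\be\label{word}
|F_\omega|\le(h\sqrt d)^m\prod_{\mathsf B_r\text{ in }\omega}[B_r]\le(h\sqrt d)^mK^{(h-2)/2},\qquad m\ge1,\ \omega\ne\mathsf T.
\ee
For $m=0$ we have instead $|F_\omega|\le\sqrt d\,K^{(h-2)/2}$, because $|I_d|=\sqrt d$.

Let $M=13N$. Whenever $F_\omega$ has positive order, we expand $\CM(F_\omega)$ by \eqref{rec} with $q=2M-h(\omega)$. This is allowed, since $j+q+1=2M-2m+1\le27N$. Only words with $h\le2M$ appear, so the process terminates. The word $\omega$ carries the weight $w^{-m}\alpha^\nu$. By \eqref{cond}, $2M\sqrt d/n\le\sigma^2$. The error made at $\omega$ is therefore at most
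\[
2\sqrt d\,K^M\Big(\frac{2M\sqrt d}n\Big)^m\sigma^{2M-2m+1}\le\sqrt d\,(K\sigma^2)^M\le\sqrt d\,100^{-M}.
\]
By \eqref{count}, the errors add up to at most $\sqrt d\,e^{-M}\le e^{-12N}$. We have proved that
\be\label{MI}
\Big|\CM(I_d)+\frac dw-\Psi(s)\Big|\le e^{-12N},\qquad
\Psi(s):=\sum_{m=2}^M\sum_{\omega\in\Omega_m}w^{-m}\alpha^{\nu(\omega)}F_\omega.
\ee

\subsection{Integration over the noise level}

Set $\Phi(s)=\frac d2\log(2\pi w)+\log Z(s)$. By \eqref{heat} and \eqref{MI},
\be\label{Phi prime}
|\Phi'(s)-\tfrac12\Psi(s)|\le e^{-12N},\qquad s\ge s_0.
\ee
We next evaluate $\Phi$ at $s_0$ and at $1/s_0$.

Let $f$ be the density of $S_n/\sqrt n$. Then $Z(s_0)/p_n(0)=\E f(\sqrt{s_0/n}\,G)/f(0)$. By \eqref{LV} and the concavity of $\log f$,
\[
1-Cd|x|\le f(x)/f(0)\le e^{Cd|x|},\qquad x\in\br^d.
\]
Since $d^{3/2}\sqrt{s_0}\le e^{-2N}$, it follows from \eqref{I p} that $\Phi(s_0)=\log I(a)+O(e^{-2N})$.

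At the other end, write $\Phi(s)=\frac d2\log(1+n/s)+\log\E e^{-|S_n|^2/(2s)}$. Jensen's inequality gives $|\Phi(s)|\le dn/(2s)$, so $|\Phi(1/s_0)|\le e^{-2N}$.

By \eqref{count}, \eqref{word} and \eqref{cond}, for all $s>0$,
\[
|\Psi(s)|\le\alpha^2\sum_{m=2}^M\big(54mK\sqrt d/n\big)^m\le\alpha^2.
\]
So the integral of $|\Psi|$ outside $[s_0,1/s_0]$ is at most $(1+n^2)s_0\le e^{-2N}$. Now integrate \eqref{Phi prime} over $[s_0,1/s_0]$, and use $\int_0^\infty w^{-m}\alpha^\nu\dd s=n^{1-m}/(m+\nu-1)$. We obtain
\be\label{final}
\log I(a)=\sum_{k=1}^{M-1}\frac{\tilde b_k}{n^k}+O(e^{-2N}),\qquad
\tilde b_k:=-\frac12\sum_{\omega\in\Omega_{k+1}}\frac{F_\omega}{k+\nu(\omega)}.
\ee

The numbers $\tilde b_k$ do not depend on $n$ or $N$. By \eqref{count} and \eqref{word},
\[
|\tilde b_k|\le K^k\big(54(k+1)\sqrt d\big)^{k+1}\le\sqrt d\,\big(C_*Kk\sqrt d\big)^k.
\]
By \eqref{cond}, the numbers $\sqrt d\,(C_*Kk\sqrt d/n)^k$, $1\le k\le M$, decrease at least by a factor $2$ at each step. So \eqref{final} implies \eqref{main bnd} with $\tilde b_k$ in place of $b_k$.

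Finally, keep $Y$ and $L$ fixed, take $N=\lceil L\log n\rceil$, and let $n\to\infty$. This shows that $\sum\tilde b_kn^{-k}$ is an asymptotic series for $\log I(a)$. Such a series is unique, so $\tilde b_k=b_k$. Theorem~\ref{thm:main} is proved.\qed

\section{Consequences and refinements}\label{sec:cors}

From now on we use the KLS theorem and take $K$ to be an absolute constant.

\subsection{Uniform relative error}

\begin{corollary}\label{cor:main}
For each integer $L\ge1$ there is $c_L>0$ such that the following holds. If Assumption~\ref{ass} is satisfied, $n\ge2$, and $d\le c_Ln^2/\log^6n$, then
\be\label{cor bnd}
\sup_{a\in U_d}|R_L(a)|\les_L\frac{d^{(L+1)/2}}{n^L},\qquad
\sup_{a\in U_d}|R_{\lceil L\log n\rceil}(a)|\le\frac2{n^L}.
\ee
\end{corollary}

\begin{proof}
Take $N=\lceil L\log n\rceil$. If $c_L$ is small, the hypothesis forces $n$ to be large, and \eqref{cond} holds. Since $e^{-N}\le n^{-L}$, the first bound is \eqref{main bnd}. For the second, use \eqref{main bnd} at order $N$. By \eqref{cond}, its first term is at most $2e^Ne^{-3N}\le e^{-N}$.
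\end{proof}

If one uses only $K\les\log(2d)$, the same proof works for $d\le c_Ln^2/\log^{11}n$, with an extra factor $\log^L(2d)$ in the first bound.

The average lies in $U_d$ almost surely. Hence \eqref{cor bnd} also bounds the logarithmic error of the integrated SPA for every Borel set of positive probability, however small that probability is.

\subsection{The renormalized SPA}

By \eqref{LV} and \eqref{bk bnd}, $R_L$ is bounded on $U_d$ for any given $d$ and $n$. So we can define the probability density $\pi_n^{(L)}=\rho_n^{(L)}/\int_{U_d}\rho_n^{(L)}$.

\begin{theorem}\label{thm:renorm}
Under Assumption~\ref{ass}, for all $d,n,L\ge1$,
\be\label{TV}
\int_{U_d}\big|\rho_n(a)-\pi_n^{(L)}(a)\big|\dd a\les_L\frac{d^{(L+1)/2}}{n^{L+1/2}}.
\ee
\end{theorem}

\begin{proof}
We first show that, with derivatives taken in $a$,
\be\label{bk derivs}
\begin{split}
|H^{1/2}\nabla b_k|+\|H^{1/2}(\nabla^2b_k)H^{1/2}\|_\op&\les_kd^{(k+1)/2},\\
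\|H^{1/2}(\nabla^2\log\det H)H^{1/2}\|_\op&\les\sqrt d.
\end{split}
\ee
These statements are invariant under tilts and affine maps of $X$. We may therefore work at $a=0$, with $\tau=0$ and $H=I_d$.

Move along the line $a=t\theta$, $|\theta|=1$, and let primes denote derivatives at $t=0$. Then $\tau'=\theta$ and $\tau''=-\kappa_3\theta^{\otimes2}$ are bounded. Contracting an index with a unit vector does not increase $[\,\cdot\,]$. So by Lemma~\ref{lem:cum}, for $j\ge2$, the first two derivatives of $\nabla^j\varphi(\tau)$ are $O_j(1)$ in the norm $[\,\cdot\,]$. For $j=2$ this means $|H'|+|H''|\les1$. Hence $(\log\det H)''=\tr H''-|H'|^2=O(\sqrt d)$.

The tensor $B_r$ at the point $t\theta$ is obtained from $\nabla^{r+2}\varphi(\tau)/(r+1)!$ by applying $H^{-1/2}$ in every index. Applying a matrix in one index multiplies $[\,\cdot\,]$ by at most its operator norm. Thus $[B_r']+[B_r'']\les_r1$. Each $F_\omega$ in \eqref{final} is multilinear in the tensors attached to its letters, and the first inequality in \eqref{word} holds for arbitrary symmetric tensors in their place. The product rule gives $|b_k'|+|b_k''|\les_kd^{(k+1)/2}$, which completes the proof of \eqref{bk derivs}.

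Let $\varepsilon=d^{(L+1)/2}/n^{L+1/2}$. We may assume that $\varepsilon\le1$ and that $n$ is large in terms of $L$, since otherwise \eqref{TV} is trivial. Then $d\le n^{2-1/(L+1)}$, and Corollary~\ref{cor:main} gives $|R_{2L+1}|\les_L\varepsilon^2$. It remains to compare $\pi_n^{(L)}$ with $\pi_n^{(2L+1)}$.

Put $f=\sum_{k=L}^{2L}b_kn^{-k}$. For $0\le\beta\le1$, let $\pi_\beta$ be the probability density proportional to $\rho_n^{(L)}e^{\beta f}$. Since $\nabla^2\varphi^*=H^{-1}$, \eqref{bk derivs} gives
\[
-\nabla^2\log\pi_\beta\succeq(n-C_L\sqrt d)H^{-1}\succeq\tfrac n2H^{-1}
\]
on the convex set $U_d$. The Brascamp--Lieb inequality \cite[Proposition 2.1]{BL} now yields
\[
\Var_{\pi_\beta}f\le\frac2n\E_{\pi_\beta}|H^{1/2}\nabla f|^2\les_L\varepsilon^2.
\]
Since $\partial_\beta\pi_\beta=(f-\E_{\pi_\beta}f)\pi_\beta$, we conclude that $\int|\pi_1-\pi_0|\les_L\varepsilon$.
\end{proof}

\section{Gaussian scale mixtures and sharpness}\label{sec:sharp}

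\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item For each $L\ge1$ there is $c_L>0$ with the following property. If $n\ge2$ and $d\le c_Ln^2/\log^6n$, there are two isotropic LC laws on $\br^d$, with the same moments up to order $2L+1$, whose averages have densities satisfying
\[
|\log\rho_n(0)-\log\tilde\rho_n(0)|\ge c_L\frac{d^{(L+1)/2}}{n^L}.
\]
For one of these laws, $|R_L(0)|\ge\frac12c_Ld^{(L+1)/2}/n^L$.
\item There are absolute constants $c,C>0$ such that, if $d\ge Cn^2$, then for every $L\ge1$ some isotropic LC law on $\br^d$ has $|R_L(0)|\ge cd/n$.
\end{enumerate}
\end{theorem}

By part (1), no formula for $\rho_n(0)$ based on the cumulants up to order $2L+1$ has a better worst-case rate than the SPA of order $L$. Appending independent Gaussian coordinates leaves $R_L(0)$ unchanged, so the worst-case error is nondecreasing in $d$. Together with Corollary~\ref{cor:main}, this shows that the relative error of $\rho_n^{(L)}$ tends to zero uniformly over the LC class \emph{if and only if} $d=o(n^{2L/(L+1)})$. In part (2), $L$ may depend on $d$ and $n$.

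\subsection{The family}

Let $W$ be a centered random variable with finitely many values in $[-1,1]$, and let $0\le\delta\le1/2$. The vector $X=(1+\delta W)^{1/2}G$ is isotropic, and
\[
\varphi(z)=|z|^2/2+\Lambda(\delta|z|^2/2),\qquad \Lambda(x):=\log\E e^{xW}.
\]
Let $\overline W$ be the average of $n$ independent copies of $W$, and put $\Gamma=|G|^2/2$. From \eqref{I p} and \eqref{bk def},
\be\label{mixture}
I(0)=\E(1+\delta\overline W)^{-d/2},\qquad
\sum_{k\ge1}b_k(0)n^{-k}=\log\E\exp\{n\Lambda(-\delta\Gamma/n)\},
\ee
where the second identity is formal.

Take first $W=\pm1$ and $\delta=1/2$. This mixture of two Gaussians satisfies the hypotheses of \cite[Proposition 7.3]{K}. The odd moments of $\overline W$ vanish, so the binomial series gives
\be\label{general lower}
I(0)-1\ge\frac{d(d+2)}{32n}.
\ee
The rate $d^2/n$ is thus optimal in the generality of \cite{K}. Log-concave examples require smaller $\delta$.

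\begin{lemma}\label{lem:LC}
Suppose that the largest value of $W$ has probability at least $\eta>0$ and exceeds every other value by at least $\eta$. Then $X$ is LC for $0\le\delta\le c_\eta/\sqrt d$.
\end{lemma}

\begin{proof}
Let $\lambda=(1+\delta W)^{-1}\ge2/3$. The density of $X$ is proportional to $\E\lambda^{d/2}e^{-\lambda|x|^2/2}$. The Hessian of its negative logarithm is $(\E_x\lambda)I_d-(\Var_x\lambda)xx^\top$, where the subscript refers to conditioning on $X=x$. It suffices to show that $|x|^2\Var_x\lambda\le2/3$.

Let $\lambda_0$ be the smallest value of $\lambda$. The other values satisfy $\delta\eta/3\le\lambda-\lambda_0\le3\delta$. Hence $\Var_x\lambda\le9\delta^2\,\BP_x(\lambda\ne\lambda_0)$. If $|x|^2\le3d$, then $|x|^2\Var_x\lambda\le27\delta^2d$. If $|x|^2\ge3d$, then
\[
(\lambda/\lambda_0)^{d/2}e^{-(\lambda-\lambda_0)|x|^2/2}\le e^{-(\lambda-\lambda_0)|x|^2/4}.
\]
In this case $\BP_x(\lambda\ne\lambda_0)\le\eta^{-1}e^{-\delta\eta|x|^2/12}$, so $|x|^2\Var_x\lambda\le108\delta/\eta^2$. Both bounds are below $2/3$ when $c_\eta$ is small.
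\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}(1)}

Assign the weight $2^{-L}\binom{L+1}j$ to the point $2j/(L+1)-1$, for $0\le j\le L+1$. The even $j$ define the law of $W$, and the odd $j$ define that of $\widetilde W$. The difference of these laws is a finite difference of order $L+1$. So their moments agree up to order $L$ and differ at order $L+1$. Both are centered, since the average of the two laws is symmetric.

Choose $\delta=c_L'/\sqrt d$ so that Lemma~\ref{lem:LC} applies to both. The two mixtures have the same moments up to order $2L+1$. By \eqref{mixture}, they also have the same $b_1,\dots,b_{L-1}$, while their coefficients $b_L$ differ in absolute value by
\[
\frac{|\E W^{L+1}-\E\widetilde W^{L+1}|}{(L+1)!}\,\delta^{L+1}\,\E\Gamma^{L+1}\gtrsim_Ld^{(L+1)/2}.
\]
By Corollary~\ref{cor:main}, for both laws $|R_{L+1}(0)|\les_L(\sqrt d/n)\,d^{(L+1)/2}/n^L$. This is negligible when $c_L$ is small, and both assertions follow.\qed

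\subsection{Proof of Theorem~\ref{thm:sharp}(2)}

For $L=1$, take independent centered exponential coordinates. Stirling's formula gives $I(0)=(\sqrt{2\pi n}\,n^ne^{-n}/n!)^d\le e^{-d/(12n+1)}$.

Let $L\ge2$. Let $W$ equal $\pm1$ with probability $p/2$ each, and $0$ otherwise. Put $\delta^2=y\delta_0^2$, where $\delta_0=c/\sqrt d$. By Lemma~\ref{lem:LC}, $X$ is LC for $(p,y)\in\mathcal R:=[\frac12,1]\times[0,1]$. By \eqref{mixture}, $|\log I(0)|\le d\delta_0\le\sqrt d$ on $\mathcal R$. Since $\sqrt d\le C^{-1/2}d/n$, it suffices to prove that
\be\label{P large}
\max_{\mathcal R}|P|\gtrsim d/n,\qquad P(p,y):=\sum_{k<L}b_k(0)n^{-k}.
\ee
We do this by finding a large coefficient of the polynomial $P$.

Here $\Lambda(x)=\log(1+p(\cosh x-1))$. Its coefficient of $x^{2j}$ has degree $j$ in $p$, with the same leading term as in $\log(1+px^2/2)$. In the series \eqref{mixture}, a term containing $y^q$ therefore has degree at most $q$ in $p$. It also contains a power $n^{-k}$ with $q\le k\le2q-1$. So $P$ has degree at most $L$ in each variable. Moreover, for $q\le L/2$, the coefficient $P_q$ of $(py)^q$ in $P$ equals the coefficient of $z^q$ in
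\[
\log\E(1+z\beta\Upsilon)^n,\qquad \Upsilon:=\frac{|G|^4}{d^2},\quad \beta:=\frac{\delta_0^2d^2}{8n^2}\asymp\frac d{n^2}.
\]
Factor $\E(\zeta-\Upsilon)^n=\prod_{i=1}^n(\zeta-\zeta_i)$. Then $\E(1+z\beta\Upsilon)^n=\prod_i(1+z\beta\zeta_i)$, so
\be\label{Pq}
|P_q|=\frac{\beta^q}q\Big|\sum_{i=1}^n\zeta_i^q\Big|,\qquad 1\le q\le L/2.
\ee

All the roots satisfy $|\zeta_i-1|<1/16$. Indeed, the chi-square moment bounds give $\|\Upsilon-1\|_j\les j/\sqrt d$ for $1\le j\le n\le\sqrt d$. So if $|\zeta-1|\ge1/16$ and $d/n^2$ is large enough,
\[
\Big|\frac{\E(\zeta-\Upsilon)^n}{(\zeta-1)^n}-1\Big|\le\sum_{j=1}^n\binom nj16^j\,\E|\Upsilon-1|^j\le\sum_{j\ge1}\Big(\frac{C'n}{\sqrt d}\Big)^j<1.
\]

Next we use a power sum argument in the style of Tur\'an. Let $m=\lfloor(L+2)/4\rfloor\ge1$ and
\[
T(\zeta)=\zeta^m\sum_{j=0}^{m-1}\binom{m+j-1}j(1-\zeta)^j.
\]
The sum is a Taylor polynomial of $\zeta^{-m}$ at $1$, and $\binom{m+j-1}j\le2^{m+j-1}$. Hence $|T(\zeta)-1|\le(8|\zeta-1|)^m\le1/2$ at every root, and $|\sum_iT(\zeta_i)|\ge n/2$. Only the powers $\zeta^m,\dots,\zeta^{2m-1}$ occur in $T$, and the moduli of its coefficients add up to at most $8^m$. So $|\sum_i\zeta_i^q|\ge8^{-m}n/2$ for some $q$ with $m\le q\le2m-1$. This $q$ satisfies $L/5\le q\le L/2$, and \eqref{Pq} gives $|P_q|\ge n(\beta/32)^q$.

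Expanding $P$ in products of Chebyshev polynomials on $\mathcal R$ shows that its coefficients are at most $C^L\max_{\mathcal R}|P|$. Since $L\le5q$, we get $\max_{\mathcal R}|P|\ge n(cd/n^2)^q$. This implies \eqref{P large} once $cd/n^2\ge1$.\qed

\appendix

\section{Auxiliary results}\label{app}

\subsection{Proof of \eqref{tensor}}\label{app:tensor}

For a symmetric tensor $F$, let $F_{(1)}$ and $F_{(2)}$ be its matrices with one and with two row indices. Then $\tr F$ is the image under $F_{(2)}^\top$ of $I_d$, viewed as a vector of length $\sqrt d$. This gives the first inequality. The second follows from $F\bullet B=F_{(1)}^\top B_{(1)}$.

For the third, choose $k\in\{1,2\}$ row indices of $F\bullet B$. If they all belong to $F$, the resulting matrix is $F_{(k)}(\mathrm{Id}\otimes B_{(1)})$. The case in which they all belong to $B$ is symmetric. If one belongs to each factor, the matrix is $(F_{(1)}\otimes\mathrm{Id})(\mathrm{Id}\otimes B_{(2)})$. In every case its operator norm is at most $[F][B]$.

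\subsection{Proof of Lemma~\ref{lem:stein}}

We use the kernel of \cite{CFP}, written in semigroup form. Let $P_t$ be the symmetric Markov semigroup of the diffusion with drift $-\nabla V$ and invariant density $e^{-V}$; see \cite{BGL}. Put $f_\theta(y)=\langle\theta,y\rangle$, and define the matrix $J_t(y)$ by $J_t^\top\theta=\nabla P_tf_\theta$. It is the Jacobian of the mean position at time $t$ with respect to the starting point.

Since $V$ is convex, the distance between two trajectories driven by the same Brownian motion does not increase. Hence $\|J_t\|_\op\le1$. By \eqref{poincare} and the spectral theorem,
\[
\|J_t(Y)^\top\theta\|_2\le e^{-t/K}|\theta|,\qquad
\E[f_\theta(Y)f(Y)]=\int_0^\infty\E\langle J_t(Y)^\top\theta,\nabla f(Y)\rangle\dd t.
\]
So $A=\int_0^\infty J_t\dd t$ satisfies \eqref{stein} and $\|A(Y)^\top\theta\|_2\le K|\theta|$. The identity also holds for linear $f$, which gives $\E A(Y)=I_d$. The first bound in \eqref{Delta} follows by independence.

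For a random matrix $\Xi$, let $\mathcal N_p(\Xi)$ be the $L^p$ norm of its Schatten $p$-norm. The singular values of $J_t$ are at most $1$, so $\mathcal N_p(J_t(Y))^p\le\E|J_t(Y)|^2\le de^{-2t/K}$. Integration in $t$ gives
\[
\mathcal N_p(A(Y)-I_d)\le d^{1/p}(Kp/2+1)\le d^{1/p}Kp.
\]
For independent centered matrices and $p\ge2$, one has $\mathcal N_p(\sum\Xi_i)^2\le(p-1)\sum\mathcal N_p(\Xi_i)^2$; see \cite{RX} and \cite[Section 4]{HNTW}. This proves the second bound in \eqref{Delta}.

\subsection{Proof of Lemma~\ref{lem:cum}}

Let $\psi(z)=\log\E e^{\langle z,Y\rangle}$. Define the symmetric Appell tensors $\mathcal A_l(y)$ by
\[
e^{\langle z,y\rangle-\psi(z)}=\sum_{l\ge0}\langle\mathcal A_l(y),z^{\otimes l}\rangle.
\]
For a symmetric tensor $T$ of order $l$, put $\mathcal P_T=\langle\mathcal A_l,T\rangle$, a polynomial of degree at most $l$. Differentiating the generating function in $y$ and taking expectations shows that $\E\nabla^j\mathcal P_T(Y)$ equals $T$ for $j=l$ and $0$ otherwise. For $l\ge1$ it follows that $\nabla^{l-1}\mathcal P_T(y)=Ty$, and $\|TY\|_2=|T|$ by isotropy. Applying \eqref{poincare} entrywise $l-1$ times gives
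\be\label{appell}
\|\mathcal P_T(Y)\|_2\le K^{(l-1)/2}|T|.
\ee

Under the law tilted by $z$, the means of $Y$ and $Y\otimes Y$ are $\nabla\psi(z)$ and $\nabla^2\psi(z)+\nabla\psi(z)^{\otimes2}$. Comparing the terms of degree $l\ge1$ in $z$, we get
\begin{align}
\E[Y\mathcal P_T(Y)]&=B_{l-1}T,\label{first}\\
\E[(Y\otimes Y)\mathcal P_T(Y)]&=(l+1)B_lT+\sum_{j=1}^{l-1}\big((B_{j-1})_{(1)}\otimes(B_{l-j-1})_{(1)}\big)T.\label{second}
\end{align}
Isotropy implies $|\E[Y\Xi]|\le\|\Xi\|_2$ for any scalar random variable $\Xi$. So \eqref{appell} and \eqref{first} give $\|(B_r)_{(1)}\|_\op\le K^{r/2}$ for $r\ge0$.

By \eqref{poincare}, $\Var\langle F,Y\otimes Y\rangle\le4K|F|^2$ for every matrix $F$. Since $\mathcal P_T(Y)$ is centered, the left side of \eqref{second} has norm at most $2K^{l/2}|T|$. The sum on the right has norm at most $(l-1)K^{(l-2)/2}|T|$. Hence $\|(B_l)_{(2)}\|_\op\le K^{l/2}$, and the first assertion is proved.

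For the second, let $T_l=\E\nabla^lf(Y)$ and $\tilde f=f-\sum_{l=0}^{q+1}\mathcal P_{T_l}$. The derivatives of $\tilde f$ of orders $0,\dots,q+1$ have mean zero, and $\nabla^{q+2}\tilde f=\nabla^{q+2}f$. Applying \eqref{poincare} $q+2$ times gives $\|\tilde f(Y)\|_2\le K^{(q+2)/2}\|\nabla^{q+2}f(Y)\|_2$. By \eqref{first}, the left side of \eqref{barbour} equals $|\E[Y\tilde f(Y)]|$, which is at most $\|\tilde f(Y)\|_2$.

\subsection{Proof of Lemma~\ref{lem:RH}}

Write $u$ for $u(S)$. Since $\E\sqrt u\le1$,
\[
\E(\sqrt u-1)^2=2(1-\E\sqrt u)\le2\Var\sqrt u.
\]
If $|\log u|\ge0.1$, then $|\sqrt u-1|\ge1/25$. By Chebyshev's inequality, this event has probability at most $1/80$.

By Pr\'ekopa's theorem, $\chi(t)=\BP(\log u\ge t)$ is an LC function of $t$. We have just seen that $\chi(-0.1)\ge1/2$ and $\chi(0.1)\le1/80$. Hence $\chi(t)\le\frac1{80}e^{-10(t-0.1)}$ for $t\ge0.1$, and
\[
\E u^3\le e^{0.3}+\int_{0.1}^\infty3e^{3t}\chi(t)\dd t\le e^{0.3}\Big(1+\frac3{560}\Big)<2.
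\]

\end{document}
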